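\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Pic}{Pic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\sI}{{\mathcal I}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\f}{\Gamma}
\newcommand{\DD}{{\rm D}}

\begin{document}
\title{Components of the Hilbert scheme of space curves\\ on quartic surfaces:
  an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace*{-0.5in}

\begin{abstract}
  \noindent We give a short proof of the theorem of Kleppe and Ottem on
  generically smooth and non-reduced components of the Hilbert scheme
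  $\HH(d,g)_{sc}$ whose general curve lies on a smooth quartic surface
  containing a line. The proof does not use the Gruson--Peskine theorem on
  curves of maximum genus, any Noether--Lefschetz theorem, or deformations
  beyond the first order. All but two of the non-reduced components come from
  semicontinuity and B\'ezout's theorem, and the last two from a count of
  parameters.
\end{abstract}

\section{Introduction and Main Result}

This paper concerns irreducible components of $\HH(d,g)_{sc}$, the Hilbert
scheme of smooth connected curves of degree $d$ and genus $g$ in $\PP^3$.
Mumford \cite{Mu} discovered that such a component can be non-reduced. His
curves lie on cubic surfaces, as do those in the generalizations of Kleppe
\cite{K1} and Ellia \cite{E}. Kleppe and Ottem \cite{KO} found three infinite
series of non-reduced components whose general curves lie on smooth quartics.
Our aim is to prove their main theorem, \cite[Thm.\,1.1]{KO}, by simpler means.

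For a closed irreducible $W\subseteq\HH(d,g)_{sc}$, let $s(W)$ be the least
degree of a surface through its general curve. Following \cite{K1}, $W$ is a
\emph{$4$-maximal family} if $s(W)=4$ and $s(V)>4$ for every closed irreducible
$V\supsetneq W$. The theorem involves the numerical condition
\begin{equation}\label{ineq}
  d\ge 21\quad\text{and}\quad
  g>\min\Big\{G(d,5)-1,\ \frac{d^2}{10}+21\Big\},
\end{equation}
where
\begin{equation}\label{G}
  G(d,5)=1+\frac{d(d+5)}{10}-\frac{2r(5-r)}{5},\qquad
  0\le r<5,\quad d+r\equiv0 \bmod 5 .
\end{equation}
By Gruson and Peskine \cite{GP}, for $d\ge21$ this number is the largest genus
of a smooth connected curve of degree $d$ lying on no quartic. Here we use it
only as the expression \eqref{G}.

\begin{theorem}[Kleppe--Ottem]\label{main}
  Let $S\subset\PP^3$ be a smooth quartic with $\Pic(S)=\ZZ\f_1\oplus\ZZ\f_2$,
  where $\f_1$ is a line, $\f_2$ is a smooth plane cubic and $\f_1+\f_2$ is a
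  hyperplane section. Let $C\equiv a\f_1+b\f_2$, $a\ne b$, be a smooth connected
  curve of degree $d>16$ and genus $g$. Then
  \[ d=a+3b,\qquad g=3ab-a^2+1, \]
  and exactly one $4$-maximal family $W\subseteq\HH(d,g)_{sc}$ contains $C$. It
  has dimension $g+33$, and it contains all smooth connected curves of class
  $a\f_1+b\f_2$ on all such surfaces. The quartic through a very general member
  of $W$ has Picard group freely generated by a line and a smooth plane cubic.
  Moreover:

  \smallskip
  {\rm I)} If $4<a<\frac{3b}{2}-1$ or $(a,b)=(5,4)$, then $W$ is a generically
  smooth irreducible component of $\HH(d,g)_{sc}$.

  \smallskip
  {\rm II)} If $\frac{3b}{2}-1\le a\le\frac{3b}{2}$, $(a,b)\ne(5,4)$ and
  \eqref{ineq} holds, then $W$ is a non-reduced irreducible component of
  $\HH(d,g)_{sc}$. The pairs $(a,b)$ in question are exactly
  \[ {\rm a)}\ (8+3j,\,6+2j),\qquad {\rm b)}\ (10+3j,\,7+2j),\qquad
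     {\rm c)}\ (15+3j,\,10+2j),\qquad j\ge0 . \]
  The tangent space of $\HH(d,g)_{sc}$ at $(C)$ has dimension
  $\dim W+h^1(\sI_C(4))$, and $h^1(\sI_C(4))$ equals $1$, $2$, $4$ in the cases
  {\rm a), b), c)} respectively.
\end{theorem}

The hard point is that $W$ is a component in II). In \cite{KO} this rests on the
theorem of Gruson and Peskine, including their classification of the curves of
maximum genus, and on an unobstructedness theorem \cite[Thm.\,3.1]{KO} that gives
the dimension of the families of those curves. The description of $W$ there uses
the obstruction theory of the Hilbert flag scheme, the relative Picard scheme,
the infinitesimal Noether--Lefschetz theorem and a theorem of Lopez \cite{Lop}.
Kleppe \cite{K2} later treated the pairs $(7,5)$ and $(12,8)$, which lie outside
II) and which we do not consider, by adding results on Halphen's gaps to this
method. Castorena and Vite \cite{CV} quote his result in their study of the same
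curves. Nasu \cite{N1} takes another route and computes second-order
obstructions (see \cite{N2} for a recent analogue in $\PP^5$). His criterion for
a component \cite[Cor.\,1.3]{N1} assumes $h^1(\sI_C(4))\le1$, so of the three
series it concerns only a).

Our proof starts from the observation that $h^0(\sI_C(n))$ grows cubically in
$n$, while $h^1(\sI_C(n))$ grows only quadratically in the relevant range. By
semicontinuity, a generization of $C$ therefore lies on many surfaces of degree
at most $9$. If it lies on no quartic, two of these surfaces meet in a curve, and
this bounds $d$. In series a), for instance, we find two quintics, whereas
$d\ge26$. Only $(a,b)=(10,7)$ and $(15,10)$ survive this test, and there the
generizations would depend on fewer than $\dim W$ parameters. This argument is
Proposition~\ref{comp}. The other assertions follow from a direct construction
of $W$ out of a projective bundle.

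The ingredients have precedents. Excluding generizations by linkage and a
parameter count goes back to \cite{Mu}. The closest model is Kleppe's appendix to
\cite{KO}, where semicontinuity and B\'ezout's theorem are combined with a
proposition of Ellia for curves on \emph{cubic} surfaces. Our point is that on
quartics this method needs no such extra input and reaches every case of II).
The induction in Lemma~\ref{h1} uses the exact sequence of
\cite[Lem.\,2.5]{KO}; see \cite{K2,CV} for related formulas. The comparison of
$C$ with the line in Lemma~\ref{tangent} is a first-order form of the idea of
\cite[Lem.\,2.2]{KO}. No result of these papers is used in the proofs below.

\subsection{Notations and terminology}
As in \cite{KO}, we work over an algebraically closed field $k$ of characteristic
zero, with $k=\mathbb C$ for the assertion on very general members. ``Very
general'' means outside countably many proper closed subsets. A curve is a
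subscheme of $\PP^3$ of pure dimension one without embedded points, and $\sI_C$
and $\sN_C$ are its ideal and normal sheaves. We write $H$ for the hyperplane
class, $\equiv$ for linear equivalence and c.i.\ for complete intersection. A
component is non-reduced if the Hilbert scheme is non-reduced at its generic
point.

\section{Background}

\subsection{The Hilbert flag scheme}
Let $\DD\subseteq\HH(d,g)_{sc}\times\PP^{34}$ be the closed subscheme of pairs
$(C,S)$ with $S$ a quartic containing $C$. The projection
$pr_1:\DD\to\HH(d,g)_{sc}$ is proper. First-order deformations of $C$ and $S$ in
$\PP^3$ correspond to elements of $H^0(\sN_C)$ and $H^0(\sO_S(4))$. The first
deformation is contained in the second if and only if the two elements have the
same image in $H^0(\sO_C(4))$, and such pairs form the tangent space of $\DD$ at
$(C,S)$; see \cite[\S4.5]{Se}.

\subsection{Quartic surfaces containing a line}
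Let $S$ be any smooth quartic containing a line $\f_1$, and put $\f_2=H-\f_1$.
Then $K_S=0$, $\f_1^2=-2$, $\f_1\cdot\f_2=3$ and $\f_2^2=0$. The pencil $|\f_2|$
consists of plane cubics, and it has no base points because $\sI_{\f_1}(1)$ is
globally generated. We use the Kawamata--Viehweg theorem in the form
$H^1(\sO_S(D))=0$ for $D$ nef with $D^2>0$.

\begin{lemma}\label{h1}
  Let $D=x\f_1+y\f_2$ with $x\ge1$, $y\ge0$, and let $m=\max\{0,-D\cdot\f_1\}$.
  Then $H^2(\sO_S(D))=0$, and
  \[ h^1(\sO_S(D))=\lfloor m^2/4\rfloor\ \text{ if } y\ge1,\qquad
     h^1(\sO_S(D))=m^2/4-1\ \text{ if } y=0 . \]
\end{lemma}

\begin{proof}
  Serre duality gives the vanishing of $H^2$. If $y=0$, then $m=2x$,
  $h^0(\sO_S(D))=1$ and $\chi(\sO_S(D))=2-x^2$, which gives the formula. For
  $y\ge1$ we use induction on $m$. If $m=0$, then $D$ is nef and
  $D^2\ge3xy>0$, so $h^1=0$. If $m=2x-3y>0$, then $x\ge2$, and the sequence
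  \[ 0\to\sO_S(D-\f_1)\to\sO_S(D)\to\sO_{\PP^1}(-m)\to0 \]
  gives $h^1(\sO_S(D))=h^1(\sO_S(D-\f_1))+m-1$. Passing to $D-\f_1$ replaces $m$
  by $\max\{0,m-2\}$, and the formula follows.
\end{proof}

\subsection{Linkage and plane curves}
Let a curve $C$ of degree $d$ and arithmetic genus $g$ be properly contained in a
c.i.\ $X$ of type $(s,t)$. Then $\sI_Y=(\sI_X:\sI_C)$ defines a curve $Y$, one
recovers $C$ by $\sI_C=(\sI_X:\sI_Y)$, and
\begin{equation}\label{link}
  \deg Y=st-d,\qquad p_a(Y)=g-\tfrac12(d-\deg Y)(s+t-4);
\end{equation}
see \cite[\S\S1,\,3]{PS}. We also need the following classical fact.

\begin{lemma}\label{plane}
  A curve $Y$ of degree $e\ge3$ with $p_a(Y)\ge\binom{e-1}{2}$ is a plane curve.
  In particular $p_a(Y)=\binom{e-1}{2}$.
\end{lemma}

\begin{proof}
  The Hilbert function of a general plane section $Z$ increases strictly until
  it reaches $e$. So the sequence $0\to\sO_Y(n-1)\to\sO_Y(n)\to\sO_Z\to0$ gives
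  \[ h^1(\sO_Y(n-1))-h^1(\sO_Y(n))\le\max\{0,e-n-1\}\qquad(n\ge0). \]
  Summing over $n\ge2$ we find $h^1(\sO_Y(1))\le\binom{e-2}{2}$. Hence
  $h^0(\sO_Y(1))\le e+1-\binom{e-1}{2}+\binom{e-2}{2}=3$, and a linear form
  vanishes on $Y$.
\end{proof}

\section{The maximal family}

Let $S$ be a smooth quartic containing a line $\f_1$, and let
$C\equiv a\f_1+b\f_2$, $a\ne b$, be a smooth connected curve of degree $d>16$.
The formulas for $d=C\cdot H$ and $g=1+C^2/2$ in Theorem~\ref{main} are
immediate. By B\'ezout's theorem, $S$ is the only surface of degree at most $4$
through $C$. Put
\[ \ell:=C\cdot\f_1=3b-2a . \]
Since $C\ne\f_1$ and $C$ lies in no member of $|\f_2|$, we have $\ell\ge0$ and
$3a=C\cdot\f_2>0$. In particular $a,b\ge1$. The sequence
$0\to\sO_{\PP^3}(-4)\to\sI_C\to\sO_S(-C)\to0$ and Serre duality give
\begin{equation}\label{rao}
  h^1(\sI_C(n))=h^1(\sO_S(C-nH)).
\end{equation}
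For $n<a$ and $n\le b$ this number is computed by Lemma~\ref{h1}, with
$(x,y)=(a-n,b-n)$ and $m=\max\{0,n-\ell\}$.

\begin{lemma}\label{tangent}
  The tangent space of $\DD$ at $(C,S)$ has dimension $g+33$, and
  \begin{equation}\label{normal}
    h^0(\sN_C)=g+33+h^1(\sI_C(4)).
  \end{equation}
\end{lemma}

\begin{proof}
  The map $H^0(\sN_{\f_1})\to H^0(\sO_{\f_1}(4))$ goes from $k^4$ to $k^5$.
  Choose $q\in H^0(\sO_S(4))$ whose restriction to $\f_1$ is not in the image.
  The corresponding first-order deformation $S'$ of $S$ contains no deformation
  of $\f_1$.

  We claim that it contains no deformation of $C$ either. Otherwise the class
  $C-bH\equiv(a-b)\f_1$ extends to $S'$. By the sequence
  $0\to\sO_S\to\sO_{S'}^*\to\sO_S^*\to1$, the cokernel of $\Pic(S')\to\Pic(S)$
  embeds in the torsion-free group $H^2(\sO_S)$. So $\sO_S(\f_1)$ extends. Its
  section extends too, because $H^1(\sO_S(\f_1))=0$ by Lemma~\ref{h1}. This
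  deforms $\f_1$ inside $S'$, a contradiction.

  Now consider the normal bundle sequence
  $0\to\omega_C\to\sN_C\to\sO_C(4)\to0$ and its coboundary
  $\delta:H^0(\sO_C(4))\to H^1(\omega_C)=k$. The claim says that
  $\delta(q|_C)\ne0$. So the tangent space of $\DD$ maps onto a hyperplane of
  $H^0(\sO_S(4))=k^{34}$, with kernel $H^0(\omega_C)=k^g$. Likewise
  $h^0(\sN_C)=g+h^0(\sO_C(4))-1$, and $h^0(\sO_C(4))=34+h^1(\sI_C(4))$.
\end{proof}

\begin{proposition}\label{family}
  Let $W\subseteq\HH(d,g)_{sc}$ be the closure of the set of all smooth connected
  curves of class $a\f_1+b\f_2$ on all smooth quartics with a line $\f_1$.

  {\rm (i)} $W$ is irreducible of dimension $g+33$, and it is the unique
  $4$-maximal family containing $C$.

  {\rm (ii)} If $\Pic(S)=\ZZ\f_1\oplus\ZZ\f_2$, then the quartic through a very
  general member of $W$ has Picard group freely generated by a line and a smooth
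  plane cubic.
\end{proposition}

\begin{proof}
  (i) The pairs (smooth quartic, line on it) form an open subset $B$ of a
  $\PP^{29}$-bundle over the Grassmannian of lines. So $B$ is irreducible of
  dimension $33$. At every point of $B$ the class $a\f_1+b\f_2$ has no higher
  cohomology by Lemma~\ref{h1}, and hence has $h^0=g+1$. The linear systems
  $|a\f_1+b\f_2|$ therefore form a $\PP^g$-bundle over $B$. Its smooth connected
  members form a non-empty open subset $P$, irreducible of dimension $g+33$.

  The map $P\to\HH(d,g)_{sc}$ is injective. Indeed, a curve $C$ determines its
  quartic, and then the class $C-bH\equiv(a-b)\f_1$ determines the line, because
  distinct lines have non-negative intersection while $\f_1^2<0$. So $W$, the
  closure of the image, is irreducible of dimension $g+33$.

  As $P$ also injects into $\DD$, Lemma~\ref{tangent} shows that $\DD$ is smooth
  at $(C,S)$, and that the closure of $P$ is its only component through this
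  point. No other point of $\DD$ lies over $(C)$, so the other components have
  closed images missing $(C)$. Thus every closed irreducible $V\ni(C)$ with
  $s(V)\le4$, being contained in $pr_1(\DD)$, is contained in $W$. Finally
  $s(W)=4$ because $C$ lies on no cubic. This proves (i).

  (ii) We specialize to $S$. The scheme of effective divisors on the fibers of
  the universal surface over $B$ has countably many irreducible components. They
  are proper over $B$, since the family of surfaces is smooth and projective
  \cite[Thm.\,I.1.13]{Kol}. Let $B_1,B_2,\dots$ be those of their images that
  differ from $B$. The part of $P$ over each $B_i$ has dimension less than
  $g+33$. So a very general member of $W$ comes from a pair
  $(\tilde S,\tilde\f_1)$ outside all $B_i$.

  Any effective divisor $\tilde D$ on $\tilde S$ then moves in a connected family
  to a divisor on $(S,\f_1)$, say of class $x\f_1+yH$. Intersection numbers are
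  constant in families, so $\Delta=\tilde D-x\tilde\f_1-yH$ has
  $\Delta^2=\Delta\cdot H=0$. By Riemann--Roch, $\Delta$ or $-\Delta$ has a
  non-zero section, and having degree zero it is trivial. Hence $\tilde\f_1$ and
  $H-\tilde\f_1$ generate $\Pic(\tilde S)$. They are independent, since their
  intersection matrix has determinant $-9$. The general member of
  $|H-\tilde\f_1|$ is a smooth plane cubic by Bertini's theorem.
\end{proof}

\section{Irreducible components of $\HH(d,g)_{sc}$}

We keep the notation of Section 3. The next result is the main step.

\begin{proposition}\label{comp}
  If $(a,b)$ belongs to one of the series {\rm a), b), c)}, then $W$ is an
  irreducible component of $\HH(d,g)_{sc}$.
\end{proposition}

\begin{proof}
  Suppose that a component $V$ properly contains $W$, and let $C'$ be a general
  curve of $V$. Then $\dim V>g+33$, and $s:=s(V)\ge5$ by
  Proposition~\ref{family}. Put $h(n)=h^0(\sI_{C'}(n))$. Semicontinuity gives
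  $h^0(\sO_{C'}(n))\le h^0(\sO_C(n))$, whence
  \[ h(n)\ \ge\ \binom{n+3}{3}-h^0(\sO_C(n))\ =\ h^0(\sI_C(n))-h^1(\sI_C(n)). \]
  The multiples of the equation of $S$ show that
  $h^0(\sI_C(n))\ge\binom{n-1}{3}$. Since $a>b$, we deduce from \eqref{rao} and
  Lemma~\ref{h1} that
  \begin{equation}\label{key}
    h(n)\ \ge\ \binom{n-1}{3}-\Big\lfloor\frac{(n-\ell)^2}{4}\Big\rfloor
    \qquad\text{for } 4\le n\le b .
  \end{equation}
  A surface of the least degree $s$ through $C'$ is integral. So $C'$ lies in a
  c.i.\ of type $(s,t)$ as soon as $h(t)>\binom{t-s+3}{3}$. This threshold is
  $1,4,10,35$ for $t-s=0,1,2,4$. The bounds in the following table force $s=5$
  in a) and $s\in\{5,6\}$ in b) and c), and they give a c.i.\ in each case.
  \[
  \begin{array}{c|c|c|l|l}
    & \ell & d & \text{bounds from \eqref{key}} & (s,t)\\ \hline
    {\rm a)} & 2 & 26+9j & h(5)\ge2 & (5,5)\\
    {\rm b)} & 1 & 31+9j & h(6)\ge4,\ \ h(7)\ge11 & (5,7)\text{ or }(6,6)\\
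    {\rm c)} & 0 & 45+9j & h(6)\ge1,\ \ h(7)\ge8,\ \ h(9)\ge36 &
      (5,9)\text{ or }(6,7)
  \end{array}
  \]
  By B\'ezout's theorem $d\le st$, which leaves only two pairs $(a,b)$.

  \smallskip
  \emph{The pair $(15,10)$, with $(d,g)=(45,226)$.} Here $C'$ is itself a c.i.\
  of type $(5,9)$. Choosing the quintic, and then the form of degree $9$ modulo
  multiples of the quintic, we get
  \[ \dim V\le55+(220-35-1)=239<259=g+33, \]
  a contradiction.

  \smallskip
  \emph{The pair $(10,7)$, with $(d,g)=(31,111)$.} By \eqref{link}, a c.i.\ of
  type $(6,6)$ would link $C'$ to a curve of degree $5$ and genus $7$, which
  Lemma~\ref{plane} forbids. So $C'$ is linked by a c.i.\ of type $(5,7)$ to a
  curve $Y$ of degree $4$ and genus $3$, and $Y$ is a plane quartic by the same
  lemma. Plane quartics in $\PP^3$ depend on $3+14=17$ parameters. They all have
  $h^0(\sI_Y(5))=56-18=38$ and $h^0(\sI_Y(7))=120-26=94$. Since $Y$ and the
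  c.i.\ determine $C'$, we get
  \[ \dim V\le17+(38-1)+(94-10-1)=137<144=g+33, \]
  again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  The assertions preceding I) were proved in Section 3.

  I) If $4<a<\frac{3b}{2}-1$, then $\ell\ge3$ and $a,b\ge5$. If $(a,b)=(5,4)$,
  then $C-4H\equiv\f_1$. In both cases $h^1(\sI_C(4))=0$ by \eqref{rao} and
  Lemma~\ref{h1}. So $h^0(\sN_C)=\dim W$ by \eqref{normal}. Hence
  $\HH(d,g)_{sc}$ is smooth at $(C)$, and $W$ is its component through $(C)$.

  II) For the series a), b), c), Proposition~\ref{comp} shows that $W$ is a
  component. By \eqref{rao} and Lemma~\ref{h1},
  $h^1(\sI_C(4))=\lfloor(4-\ell)^2/4\rfloor=1,2,4$ respectively, and
  \eqref{normal} gives the stated dimension of the tangent space. This
  computation holds at every curve in the image of $P$, which contains a dense
  open subset of $W$. So $W$ is non-reduced.

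  It remains to check that the hypotheses of II) describe exactly these series.
  The inequalities $\frac{3b}{2}-1\le a\le\frac{3b}{2}$ say that
  $0\le\ell\le2$. Then $\ell$ is the remainder of $a$ modulo $3$, so $a$
  determines $b$. We have $d=3a+\ell$ and $g=a^2+a\ell+1$. Thus $d\ge21$ means
  $a\ge7$, and \eqref{G} gives
  \[ 10\big(g-G(d,5)\big)\ \ge\ a(a+4\ell-15)-\ell(\ell+5). \]
  The right side is non-negative for $a=11,13,15$, and it remains so when we add
  multiples of $3$ to these values. The other values of $a\ge7$ are as follows.
  \[
  \begin{array}{c|ccccc}
    a & 7&8&9&10&12\\ \hline
    d & 22&26&27&31&36\\
    g & 57&81&82&111&145\\
    G(d,5) & 58&80&85&111&147
  \end{array}
  \]
  For $a=7,9,12$ we also have $g<d^2/10+21$. So \eqref{ineq} holds exactly when
  $a\ge7$ and $a\ne7,9,12$, and these values make up the series a), b), c).
\end{proof}

\begin{remark}
  The hypothesis on $\Pic(S)$ was used only in Proposition~\ref{family}\,{\rm(ii)}.
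  The other conclusions, including the uniqueness of $W$ and the dimension of the
  tangent space at $(C)$, hold for curves of class $a\f_1+b(H-\f_1)$ on any
  smooth quartic containing a line $\f_1$.
\end{remark}

\end{document}
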